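\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pd}{\Diamond}
\newcommand{\Lb}{\mathsf L_{\pd}}
\newcommand{\Lu}{\mathsf L_{\pd}^{\forall}}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\stage}[1]{\smallskip\noindent{\sc #1:}}

\title{Sharp bounds on the complexity of the Lemmon--Scott\\ and non-colourability axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which Lemmon--Scott axioms are absolutely minimal, answering a question of Balbiani, Fern\'andez-Duque, Herzig and Iliev and extending their theorem on transfer axioms. Apart from trivial exceptions, every such axiom is a shortest definition of its class of frames. For one infinite family, however, the number of boxes can be almost halved, and we compute its least value. We also prove that the shortest formula defining non-$n$-colourability has length exactly $5n$, and we find the optimal trade-off between length and number of variables for this property.
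\end{abstract}

\section{Introduction}

A class of Kripke frames that has one modal definition has many, and they can look very different. Frame validity quantifies over all points and all valuations, so two definitions of the same class need not be equivalent on models. This makes it hard to rule out that a familiar axiom has a more economical substitute.

Vakarelov \cite{Vak} studied this problem for the number of variables; see also Iliev \cite{Iliev}. Balbiani, Fern\'andez-Duque, Herzig and Iliev \cite{AiML,BFHI} extended it to length, modal depth and the number of occurrences of each connective, using a version for frames of the formula-size game of Adler and Immerman \cite{AI}. They call a formula \emph{absolutely minimal} if it is optimal for all these measures at once. They prove that the transfer axioms $\pd^mp\to\pd^np$ with $m\ne n$ and the symmetry axiom, among others, are absolutely minimal, and ask whether the same holds for the Lemmon--Scott axioms
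\[
\pd^a\Box^bp\to\Box^c\pd^dp .
\]
They also show that defining non-$n$-colourability with the universal modality requires length $n$ and $\lceil\log_2n\rceil$ variables. They give a definition of length $O(n\log n)$ with that many variables, and leave the sharp bound open. Modal definitions of non-colourability go back to Hughes \cite{Hughes}, and their logics are studied in \cite{GHV,Shap}. We know of no later improvement of these lower bounds.

We settle both problems. More precisely, we show the following.
\begin{enumerate}
\item The least length of a formula defining non-$n$-colourability is exactly $5n$ for all $n\ge2$.
\item If only $k\ge\log_2n$ variables are allowed, the least length is
\[
\Theta\Big(n+\frac{n\log_2n}{\log_2(2k/\log_2n)}\Big).
\]
In particular, the formula of \cite{BFHI} is optimal up to a constant factor among those with $O(\log n)$ variables.
\item Every Lemmon--Scott axiom is a shortest definition of its class, unless the class is definable without variables or the two sides begin with diamonds that can be factored out.
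\item The remaining axioms are absolutely minimal, except for some of the axioms $\pd^a\Box^bp\to\Box^ap$ and their mirror images. In negation normal form these have $2a$ boxes. When $a\ge2$ and $1\le b\le a$, the least possible number is
\[
a+\big\lceil2\sqrt{\min(b,a-1)}\,\big\rceil .
\]
\end{enumerate}

Section~\ref{sec:prel} fixes the notation, and Section~\ref{sec:hydra} provides two lemmas for modifying models. Section~\ref{sec:col} treats non-colourability. Section~\ref{sec:LS} treats the Lemmon--Scott axioms, except for the family in the last item, which is the subject of Section~\ref{sec:euc}. Section~\ref{sec:concl} lists what remains open.

\section{Technical preliminaries}\label{sec:prel}

We use the conventions of \cite{BFHI}. Formulas of $\Lb$ are built from literals $p,\overline p$ and the constants $\top,\bot$ by means of $\vee,\wedge,\pd,\Box$. The language $\Lu$ also has the universal modalities $\exists$ and $\forall$. Negation and implication are abbreviations: $\neg\varphi$ is obtained by replacing each symbol of $\varphi$ by its dual.

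In a frame $(W,R)$ we say that $w$ \emph{sees} $v$ if $wRv$. We write $R^k(w)$ for the set of endpoints of paths of length $k$ from $w$, where paths may repeat points. A frame is \emph{serial} if every point has a successor. A formula \emph{defines} the class of all frames on which it is valid.

The \emph{measures} of a formula $\varphi$ are its length $|\varphi|$ (the number of nodes of its syntax tree), its modal depth, its number of different variables, and the number of occurrences of each connective and constant. A definition of a class is \emph{absolutely minimal} if no definition of that class in the same language has a smaller value of any measure.

It is easier to reason about satisfiability than about validity. Call $\psi$ a \emph{test} for a class $\C$ if $\psi$ is satisfiable in precisely the frames outside $\C$. Thus $\varphi$ defines $\C$ if and only if $\neg\varphi$ is a test for $\C$. The theorems are stated for definitions and proved for tests, so the reader should keep in mind that the passage exchanges $\Box$ with $\pd$ and $\vee$ with $\wedge$.

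The \emph{level} of an occurrence of a subformula in $\psi\in\Lb$ is the number of modal operators above it. Occurrences of the forms $\pd\theta$ and $\Box\theta$ are called \emph{diamonds} and \emph{boxes}. Their numbers at level $k$ are denoted by $\#_k\pd$ and $\#_k\Box$.

\section{Replies for the Hydra}\label{sec:hydra}

Our lower bounds follow the plan of the game in \cite{BFHI}. We exhibit a frame outside $\C$, Hercules chooses a model on it that satisfies his test, and the Hydra replies with a model on a frame in $\C$. We let her reply depend on the test, which makes game trees unnecessary. She wins if the test remains true, and the next lemma gives a criterion for this.

\begin{lemma}\label{lem:sim}
Let $\psi\in\Lb$, let $\B,\A$ be models, and let $Z_0,Z_1,\dots$ be relations from $\B$ to $\A$. Suppose that whenever $wZ_kw'$:
\begin{enumerate}
\item $w$ and $w'$ satisfy the same variables;
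\item for each level-$k$ diamond $\pd\theta$ true at $w$, some successor $v'$ of $w'$ has $vZ_{k+1}v'$ for some $v\models\theta$;
\item for each level-$k$ box $\Box\theta$ true at $w$, every successor $v'$ of $w'$ has $vZ_{k+1}v'$ for some $v\models\theta$.
\end{enumerate}
If $\psi$ is true at $x$ and $xZ_0x'$, then $\psi$ is true at $x'$.
\end{lemma}

\begin{proof}
By induction on subformulas, if $wZ_kw'$ then every level-$k$ subformula true at $w$ is true at $w'$.
\end{proof}

\begin{lemma}\label{lem:rewire}
Let $\psi\in\Lb$ be true at $x$ in $\B$, and let $u\in R^i(x)$ hold for $i=k$ and for no other $i$. Replace the set of successors of $u$ by a set $Y$, possibly after adding new points with arbitrary successors. Suppose that, with truth and $R$ taken in $\B$,
\begin{enumerate}
\item for each level-$k$ diamond $\pd\theta$ true at $u$, some point of $Y\cap R^{k+1}(x)$ satisfies $\theta$;
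\item for each level-$k$ box $\Box\theta$ true at $u$, all points of $Y$ lie in $R^{k+1}(x)$ and satisfy $\theta$.
\end{enumerate}
Then $\psi$ is still true at $x$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sim} with $Z_i$ the identity on the set $R^i(x)$ of $\B$.
\end{proof}

In particular, the following changes at such a point $u$ keep $\psi$ true at $x$.
\begin{itemize}
\item[(R1)] If $\#_k\pd\le1$, then of any two edges leaving $u$, at least one may be deleted.
\item[(R2)] If no level-$k$ box is true at $u$, then any edges leaving $u$ may be added.
\item[(R3)] If $u^*\in R^k(x)$ satisfies every level-$k$ box true at $u$, then an edge from $u$ to a successor of $u^*$ may be added.
\end{itemize}

Many of our frames contain a \emph{$(k;s,t)$-fork}, where $k<s,t$. This consists of two paths $y_0\to\dots\to y_s$ and $z_0\to\dots\to z_t$ such that $y_i=z_i$ for $i\le k$ and no other points coincide. Its root $y_0=z_0$ is always called $x$.

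\section{The non-colourability property}\label{sec:col}

A frame is \emph{$n$-colourable} if its points can be given $n$ colours so that no point sees a point of its own colour. Let $\K_n$ be the frame on $n$ points in which each point sees all the others but not itself. In this section logarithms are to base $2$.

\begin{theorem}\label{thm:5n}
For $n\ge2$, the least length of an $\Lu$-formula defining the class of non-$n$-colourable frames is $5n$.
\end{theorem}

\begin{theorem}\label{thm:trade}
For $n\ge3$ and $k\ge\log n$, the least length of such a formula with at most $k$ variables is
\[
\Theta\Big(n+\frac{n\log n}{\log(2k/\log n)}\Big),
\]
with absolute implied constants. The lower bound holds for every formula with at most $k$ variables that is valid on $\K_{n+1}$ but not on $\K_n$.
\end{theorem}

The upper bounds have a common source. Let $\alpha_1,\dots,\alpha_n$ be conjunctions of $t$ literals each, such that each $\alpha_i$ is satisfied by an assignment that falsifies all the others. Consider
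\begin{equation}\label{eq:col}
\forall\bigvee_{1\le i\le n}(\alpha_i\wedge\Box\neg\alpha_i).
\end{equation}
Given an $n$-colouring, we satisfy \eqref{eq:col} by using the $i$th assignment on the $i$th colour. Given a model of \eqref{eq:col}, we obtain an $n$-colouring by choosing a true disjunct at each point. So \eqref{eq:col} is a test for non-$n$-colourability, and its length is $(4t+1)n$.

For $\alpha_i=p_i$ the length is $5n$. The corresponding definition $\exists\bigwedge_i(p_i\to\pd p_i)$ is essentially the axiom of Hughes \cite{Hughes}, with $\exists$ in place of its outer diamond.

\subsection{The exact length}

Let $\psi$ be a test for non-$n$-colourability, and let $\M$ be a model on $\K_n$ in which $\psi$ is true at some point. Call $\theta\in\Lb$ \emph{adequate} if it is true throughout $\M$ and every serial model throughout which it is true is $n$-colourable. The \emph{weight} $\|\theta\|$ is twice the number of occurrences of literals in $\theta$, plus the number of its modal operators.

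\begin{lemma}\label{lem:adeq}
There is an adequate $\theta$ with $\|\theta\|\le|\psi|$.
\end{lemma}

\begin{proof}
For a subformula $\chi$ of $\psi$, obtain $\chi^*$ by replacing each maximal subformula that begins with $\exists$ or $\forall$ by its truth value in $\M$. Let $\theta$ be the conjunction of the formulas $\chi^*$, over all occurrences $\forall\chi$ in $\psi$ that are true in $\M$. Clearly $\theta$ is true throughout $\M$.

Let $\theta$ be true throughout a model $\mathcal N$. We claim that if $\chi^*$ is true at a point of $\M$ or of $\mathcal N$, then $\chi$ is true at that point in their disjoint union. This follows by induction on $\chi$. Indeed, if $\exists\chi$ is true in $\M$ then $\chi^*$ holds somewhere in $\M$, and if $\forall\chi$ is true in $\M$ then $\chi^*$ holds throughout both models. The other cases are immediate. So the union satisfies $\psi$, and $\mathcal N$ is $n$-colourable.

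In particular the conjunction is not empty, so $\psi$ contains $\forall$. Each occurrence of a literal, $\pd$ or $\Box$ in $\psi$ is used at most once in $\theta$. Since $\psi$ has one binary connective fewer than it has leaves, $|\psi|\ge\|\theta\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:5n}]
Take an adequate $\theta$ of least weight; we must show that $\|\theta\|\ge5n$. On serial models, constants can be eliminated without increasing the weight, and neither $\top$ nor $\bot$ is adequate. So we may assume that $\theta$ has no constants. It is then built by $\wedge$ and $\vee$ from \emph{blocks}, namely its level-$0$ literals, diamonds and boxes. Its weight is the sum of their weights, and a modal block weighs at least $3$.

No block $\Box\gamma$ has $\gamma$ true throughout $\M$. Otherwise, replacing the block by $\top$ and adding $\gamma$ as a conjunct would give a lighter adequate formula. Hence a block $\Box\gamma$ is true at a point $u$ of $\M$ if and only if $\gamma$ is false exactly at $u$. In that case we call it a \emph{$u$-box}.

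The Hydra will add to $\M$ a point $u'$ that no old point sees. If the resulting frame is serial and not $n$-colourable, then $\theta$ must fail at $u'$. So some block true at $u$ must fail at $u'$.

First let $u'$ have the valuation of $u$ and see all of $\M$. The frame is not $n$-colourable, and the literals and diamonds true at $u$ are true at $u'$. Therefore every $u$ has a $u$-box. If the $u$-boxes have total weight at least $5$, assign them to $u$. Otherwise there is just one, and it is $\Box\ell$, $\Box\pd\ell$ or $\Box\Box\ell$ for a literal $\ell$.

\stage{The box is $\Box\ell$} Here $\ell$ is false exactly at $u$. Let $u'$ see itself and $\M\setminus\{u\}$, and give it the valuation of $u$, altered so that $\ell$ is true. The only block true at $u$ that can fail at $u'$ is the literal complementary to $\ell$. So this literal is a block, and it is true exactly at $u$. Assign it and $\Box\ell$ to $u$. Together they weigh $5$.

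\stage{The box is $\Box\pd\ell$} Here $\ell$ is true exactly at $u$. Let $u'$ have the valuation of $u$ and see itself and $\M\setminus\{u\}$. Every block true at $u$ is true at $u'$, so this case does not occur.

\stage{The box is $\Box\Box\ell$} Since $\Box\ell$ is false exactly at $u$, we have $n=2$, and $\ell$ is true at $u$. Let $u'$ have the valuation of $u$ and see only itself. Only a diamond block can be true at $u$ and fail at $u'$, so there is one. Counting also a box for the other point, we get $\|\theta\|\ge4+3+3=5n$ outright.

\smallskip
If the last case never occurs, each point has been assigned blocks of total weight at least $5$. These blocks are true at that point only, so no block is assigned twice, and $\|\theta\|\ge5n$.
\end{proof}

\subsection{Length versus number of variables}

\begin{proof}[Proof of Theorem~\ref{thm:trade}]
Put $\lambda=\log n$ and $Q=\log(2k/\lambda)\ge1$.

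\stage{Upper bound} If $Q<4$, use in \eqref{eq:col} distinct complete conjunctions over $t=\lceil\lambda\rceil$ variables. If $Q\ge4$, let $t=\lceil2\lambda/Q\rceil\le2\lambda$. Then
\[
\binom kt\ge(k/t)^t\ge2^{(Q-2)t}\ge n,
\]
so we can use conjunctions of distinct $t$-element sets of variables. In both cases $t\le1+4\lambda/Q$.

\stage{Lower bound} Let $\psi$ have at most $k$ variables, be satisfied in a model $\M$ on $\K_n$, and be unsatisfiable on $\K_{n+1}$. Say that $\gamma$ \emph{isolates} $u$ if its truth value at $u$ differs from its value at every other point of $\M$. As $n\ge3$, a formula isolates at most one point. The formulas $\Box\gamma$ and $\pd\gamma$ are constant on the set of points that $\gamma$ does not isolate.

For every $u$, some $\Box\gamma$ or $\pd\gamma$ in $\psi$ has an argument $\gamma$ that isolates $u$. Suppose not, and extend $\M$ to a model on $\K_{n+1}$ by a point $u'$ with the valuation of $u$. (This is the loop at $u$ used in \cite{BFHI}, unfolded.) By induction, every subformula keeps its values at the old points and has the same value at $u'$ as at $u$. Indeed, the value of $\gamma$ at the new successor of $u$ is already taken at an old successor. So $\psi$ is satisfiable on $\K_{n+1}$, a contradiction.

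For each $u$ choose such an occurrence with a shortest argument $\gamma_u$. These $n$ occurrences are distinct. Let $S_u$ be the set of variables that occur in $\gamma_u$ outside the scope of all its modal operators, including $\exists$ and $\forall$. An occurrence of a literal has at most one nearest modal operator above it, so
\[
|\psi|\ge n+\sum_u|S_u| .
\]

Let $u\ne v$ and $|\gamma_u|\le|\gamma_v|$. The argument of a $\Box$ or $\pd$ inside $\gamma_u$ is too short to isolate $u$ or $v$. So all modal subformulas of $\gamma_u$ agree at $u$ and $v$. Since $\gamma_u$ itself does not, $u$ and $v$ disagree on a variable of $S_u$. Consequently the $n$ pairs formed by $S_u$ and the valuation of $u$ on $S_u$ are distinct.

Put $s=\lambda/(16Q)$. The number of such pairs with $|S_u|\le s$ is at most
\[
\sum_{i\le s}2^i\binom ki\le\Big(\frac{2ek}s\Big)^s=(16eQ\,2^Q)^s\le2^{8Qs}=\sqrt n .
\]
Hence $|\psi|\ge n+(n-\sqrt n)\lambda/(16Q)$.
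\end{proof}

Thus $\lceil\log n\rceil$ variables suffice, and length $5n$ suffices, but for large $n$ no formula achieves both. For such $n$, non-$n$-colourability has no absolutely minimal definition.

\section{The Lemmon--Scott axioms}\label{sec:LS}

Fix $a,b,c,d\in\mathbb N$, and write the axiom $\pd^a\Box^bp\to\Box^c\pd^dp$ as
\[
\LS(a,b,c,d)=\Box^a\pd^b\overline p\vee\Box^c\pd^dp .
\]
Call a pair $(y,z)$ \emph{confluent} if $R^b(y)\cap R^d(z)\ne\varnothing$. Call a point $w$ \emph{bad} if some pair in $R^a(w)\times R^c(w)$ is not confluent. The axiom defines the class $\C=\C(a,b,c,d)$ of frames without bad points \cite{LS}. Exchanging $(a,b)$ with $(c,d)$ does not change $\C$; we call this \emph{mirroring}.

The parameters are \emph{degenerate} if, up to mirroring, $a=0$ and $b=c+d$. The condition then says that $R^d(z)\neq\varnothing$ for all $z\in R^c(w)$. So $\C$ is defined by $\top$ if $d=0$, and by $\Box^c\pd\top$ otherwise.

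\begin{theorem}\label{thm:LS}
For non-degenerate parameters, the least values of the measures among the $\Lb$-formulas defining $\C(a,b,c,d)$ are as follows.
\begin{enumerate}
\item The modal depth is $\max(a+b,c+d)$. There is one variable, one occurrence of $\vee$, and no occurrence of $\wedge$, $\top$ or $\bot$.
\item If $a+c>0$, the length is $a+b+c+d+3$ and the number of diamonds is $b+d$. If $a=c=0$, they are $\max(b,d)+3$ and $\max(b,d)$.
\item The number of boxes is $a+c$, unless $a=c\ge2$, $bd=0$ and $1\le b+d\le a$. In that case it is
\[
a+\big\lceil2\sqrt{\min(b+d,a-1)}\,\big\rceil .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:LS}
The axiom $\LS(a,b,c,d)$ is absolutely minimal if and only if none of the following holds:
\begin{enumerate}
\item the parameters are degenerate;
\item $a=c=0$ and $b,d\ge1$;
\item $a=c\ge3$, $bd=0$, $1\le b+d\le a$, and
$(a,b+d)\notin\{(3,2),(3,3),(4,3),(4,4)\}$.
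\end{enumerate}
\end{corollary}

\begin{proof}
Compare the measures of the axiom with those in Theorem~\ref{thm:LS}. For $a\ge2$ and $1\le m\le a-1$, we have $\lceil2\sqrt m\,\rceil<a$ if and only if $4m\le(a-1)^2$. This holds for $a\ge5$, for $a=4$ with $m\le2$, for $a=3$ with $m=1$, and in no other case.
\end{proof}

The results of \cite{BFHI} on transfer and symmetry are the cases $b=c=0$ and $(a,b,c,d)=(0,0,1,1)$. Our method of finding the required operators level by level extends the way boxes are counted there.

For the rest of this section the parameters are non-degenerate and $\psi\in\Lb$ is a test for $\C$. A frame is \emph{critical} if it has a single bad point $x$ and $x$ has no predecessor. In a critical frame every other point generates a subframe in $\C$, so $\psi$ is true at $x$ under some valuation. Whenever we introduce a critical frame, we fix such a valuation.

\subsection{Bounds that hold for all parameters}

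\begin{lemma}\label{lem:gen}
\begin{enumerate}
\item[]
\item $\#_k\pd\ge1$ for all $k<\max(a,c)$.
\item The modal depth of $\psi$ is at least $L=\max(a+b,c+d)$, and $\psi$ is satisfiable on a serial frame.
\item $\psi$ contains a variable and a conjunction.
\end{enumerate}
\end{lemma}

\begin{proof}
(2) Suppose first that $l=\min(a+b,c+d)$ is less than $L$. The frame $\mathbb N$ with edges $i\to i+1$ is serial and not in $\C$. Each point generates a copy of it, so we may take $\psi$ true at $0$. If the depth is less than $L$, Lemma~\ref{lem:rewire} lets us make $l$ the only successor of $L-1$. In the subframe now generated by $0$, the relation $R$ is a function with $R^L=R^l$. This subframe is in $\C$, a contradiction.

If $a+b=c+d$, then $a,c\ge1$ by non-degeneracy. Take a $(0;L,L)$-fork whose two ends see a further, reflexive point. This frame is serial and critical. If the depth is less than $L$, we can make $y_L$ the only successor of $z_{L-1}$. The frame stays serial and each $R^L(w)$ becomes a singleton, so there is no bad point. This is again a contradiction.

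(1) Unravel a model of $\psi$ into a tree and cut the tree at height $k$. If $\#_k\pd=0$, then $\psi$ stays true at the root by Lemma~\ref{lem:sim}. But the cut tree has no path of length $\max(a,c)$, so it is in $\C$.

(3) The frame consisting of one reflexive point is in $\C$. A formula without variables that is true in a serial model is true on that frame. A formula without conjunctions that is true somewhere in a serial model is satisfiable on that frame, by an immediate induction.
\end{proof}

\begin{lemma}\label{lem:budget}
At least $d$ boxes of $\psi$ have level at least $h=\min(a+b,c)$. By mirroring, $\psi$ also has at least $b$ boxes.
\end{lemma}

\begin{proof}
Suppose that fewer than $d$ boxes have level at least $h$. Let $\psi$ be true at $x$ in a serial model $\B$. The Hydra's model has points $(v,i)$, with $v\in\B$ and $0\le i<d+h$, each carrying the valuation of $v$. Call $(v,i)$ \emph{low} if $i<d$. The successors of $(v,i)$ are:
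\begin{itemize}
\item if $i\ge d$, the points $(v',i-1)$ with $vRv'$;
\item if $0<i<d$, the low points $(v',i')$ with $vRv'$ and $i'\ge i-1$;
\item if $i=0$, all low points.
\end{itemize}
For $i<d$, a formula with at most $i$ boxes that is true at $v$ is true at $(v,i)$. This follows by induction, using points $(v',d-1)$ to witness diamonds. So level-$h$ subformulas of $\psi$ true at $v$ are true at $(v,d-1)$. By downward induction on $k\le h$, level-$k$ subformulas true at $v$ are true at $(v,d-1+h-k)$. Thus the new model satisfies $\psi$.

The new frame is serial, and every path of length at least $h$ ends at a low point. Moreover, each low point reaches each low point in exactly $d$ steps. If $y\in R^a(w)$ and $z\in R^c(w)$, then $z$ is low and $R^b(y)$ contains a low point, so $(y,z)$ is confluent. The frame is therefore in $\C$, a contradiction.
\end{proof}

\subsection{The case where all parameters are positive}

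\begin{proposition}\label{prop:pos}
If $a,b,c,d\ge1$, then $\#_k\pd\ge2$ for all $k<\min(a,c)$, and $\psi$ has at least $b+d$ boxes.
\end{proposition}

\begin{proof}
\stage{The frames} Let $N=b+d$ and $T=\{1,\dots,N\}$, where $i$ sees $j$ if and only if $|i-j|\le1$. For $k<\min(a,c)$, let $\B_k$ consist of $T$ and a $(k;a+b,c+d)$-fork, joined as follows:
\begin{itemize}
\item $y_{a+i}$ sees $1,\dots,i+1$, for $0\le i<b$;
\item $z_{c+i}$ sees $N-i,\dots,N$, for $0\le i<d$;
\item every other point of the fork sees all of $T$.
\end{itemize}
Put $y=y_a$ and $z=z_c$. Then
\[
R^b(y)=\{y_{a+b},1,\dots,b\},\qquad R^d(z)=\{z_{c+d},b+1,\dots,N\},
\]
so $(y,z)$ is not confluent.

Every point sees a point of $T$, and every point other than $y,z$ sees two consecutive ones. So if one member of a pair is not $y$ or $z$, its members have successors in $T$ at distance at most $N-2=(b-1)+(d-1)$, and the pair is confluent. The pairs $(y,y)$ and $(z,z)$ are confluent too. If $b\ne d$ then $(z,y)$ is confluent, since $y_{a+b}$ and $z_{c+d}$ see all of $T$. If $b=d$, it is confluent exactly when $(y,z)$ is.

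A bad point must therefore be some $y_i$ with $i\le k$, whose distances $a-i$ and $c-i$ to $y$ and $z$ are $a$ and $c$ in some order. This forces $i=0$, so $\B_k$ is critical.

\stage{Counting diamonds} If $\#_k\pd\le1$, then (R1) lets us delete one of the two fork edges leaving $y_k$. The analysis of confluent pairs is unaffected, and no point now reaches both $y$ and $z$. So the frame is in $\C$, a contradiction.

\stage{Counting boxes} We use $\B_0$. If added edges make $(y,z)$ confluent, then all pairs are confluent and the frame is in $\C$. This is achieved by the edge $y_k\to N$ when $a\le k<a+b$, and by the edge $z_k\to1$ when $c\le k<c+d$. By (R2), some level-$k$ box is true at $y_k$ for each $k$ in the first range, and at $z_k$ for each $k$ in the second.

Suppose that $k$ is in both ranges and $\#_k\Box=1$. The unique box is true at both $y_k$ and $z_k$. As $z_k$ sees $N$, (R3) lets us add $y_k\to N$, a contradiction. Summing over $k$ gives at least $b+d$ boxes.
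\end{proof}

\subsection{The cases where some parameter is zero}

\begin{proposition}\label{prop:dead}
Let $1\le a\le c$, and suppose that $a<c$ or $b=d=0$. Then $\#_k\pd\ge2$ for all $k<a$.
\end{proposition}

\begin{proof}
Take a $(k;a,a)$-fork with a loop at $z_a$. The root is bad because of the pair $(y_a,z_a)$. For any other $w$, both $R^a(w)$ and $R^c(w)$ are contained in $\{z_a\}$. So the frame is critical.

If we delete $y_k\to y_{k+1}$, then $R^a(x)=R^c(x)=\{z_a\}$. If we delete $y_k\to z_{k+1}$, then either $a<c$ and $R^c(x)$ is empty, or $b=d=0$ and $R^a(x)=R^c(x)=\{y_a\}$. Either deletion gives a frame in $\C$, so the claim follows from (R1).
\end{proof}

\begin{proposition}\label{prop:azero}
If $a=0$ and $b,c,d\ge1$, then $\psi$ has at least $b+d$ boxes.
\end{proposition}

\begin{proof}
Here $w$ is bad if $R^b(w)\cap R^d(z)=\varnothing$ for some $z\in R^c(w)$. Let $l$ and $L$ be the smaller and the larger of $b$ and $c+d$, which differ by non-degeneracy.

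\stage{The frame} Take a $(0;L,L)$-fork and two reflexive points $\omega,\omega'$. Every $y_i$, including $x$, sees $\omega'$, and $z_i$ sees $\omega$ for $i\ge l$. Call $\omega'$ and the $y_i$ \emph{left} points, and the others \emph{right} points.

The right points of $R^b(x)$ are $z_b$ and, if $b>l$, the point $\omega$. The set $R^d(z_c)$ consists of $z_{c+d}$ and, if $c+d>l$, the point $\omega$. So $x$ is bad. The other left points are not bad, since all points they reach see $\omega'$. If $w$ is a right point, then $\omega$ belongs to $R^b(w)$ and to $R^d(z)$ for each $z\in R^c(w)$. Thus the frame is critical.

\stage{Levels below $b$} Let $t=\omega$ if $b<c+d$, and $t=z_{c+d}$ otherwise. Then $t\in R^d(z_c)$. For $k<b$, add a path of length $b-k$ from $y_k$ to $t$. Its interior points are new, see $\omega'$, and count as left points. We claim that no point is now bad.

Right points are unaffected, so let $w$ be a left point and $z\in R^c(w)$. If $z$ is a left point, then $\omega'\in R^b(w)\cap R^d(z)$. Let $z$ be a right point.
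\begin{itemize}
\item If $b<c+d$, then $z$ is $z_c$ or $\omega$, so $\omega\in R^d(z)$. Also $w$ is some $y_j$ with $j\le k$ or a new point, so $\omega\in R^b(w)$.
\item If $b>c+d$, there are two possibilities. Either $w=x$ and $z=z_c$, in which case $t\in R^b(w)\cap R^d(z)$. Or $z$ is reached through $t$, in which case $z$ sees $\omega$, and $\omega\in R^b(w)\cap R^d(z)$ because $c<b$.
\end{itemize}
This proves the claim. By (R2), for every $k<b$ some level-$k$ box is true at $y_k$. If $b\le c$, Lemma~\ref{lem:budget} supplies $d$ more boxes of level at least $b$, and we are done.

\stage{Levels from $c$ to $c+d-1$} Let $b>c$ and $c\le k<c+d$. Add the edge $z_k\to\omega'$ to the original frame. Then $R^c(x)=\{y_c,z_c,\omega'\}$, and each of these points reaches $\omega'$ in $d$ steps. So $x$ is no longer bad. The other left points are unaffected. The only possible new member of $R^c(w)$ for a right point $w$ is $\omega'$, and if it is a member then $\omega'\in R^b(w)$. So the frame is in $\C$.

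By (R2), some level-$k$ box is true at $z_k$. If also $k<b$, then $\#_k\Box\ge2$. Otherwise the unique box would be true at $y_k$, which sees $\omega'$, and (R3) would permit the new edge. Summing over $k$ gives at least $b+d$ boxes.
\end{proof}

We can now prove the theorem, apart from one family that we treat in the next section.

\begin{proof}[Proof of Theorem~\ref{thm:LS}]
Except for the special number of boxes in item~3, the stated values are attained by $\LS(a,b,c,d)$ when $a+c>0$. When $a=c=0$ and, say, $b<d$, they are attained by the equivalent formula $\pd^b(\overline p\vee\pd^{d-b}p)$.

For the lower bounds, consider a test $\psi$. Item~1 follows from Lemma~\ref{lem:gen}. Lemma~\ref{lem:budget} gives $\max(b,d)$ boxes in $\psi$, which suffices if $bd=0$ or $a=c=0$. Otherwise Proposition~\ref{prop:pos} or, up to mirroring, Proposition~\ref{prop:azero} gives $b+d$ boxes.

Lemma~\ref{lem:gen}(1) gives $a+c$ diamonds in $\psi$, provided that $\#_k\pd\ge2$ for all $k<\min(a,c)$. This proviso is vacuous if $ac=0$. Otherwise it holds by Proposition~\ref{prop:dead} if $a\ne c$ or $b=d=0$, and by Proposition~\ref{prop:pos} if $b,d\ge1$. What remains, up to mirroring, is the case $a=c\ge1$, $b\ge1$, $d=0$. It is covered by Theorem~\ref{thm:euc} below, which also gives the special number of boxes.

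Finally, $\psi$ contains a conjunction and hence two leaves. So its length exceeds its number of modal operators by at least $3$. The bounds above and Theorem~\ref{thm:euc} therefore give the stated lengths.
\end{proof}

\section{The generalized Euclidean axioms}\label{sec:euc}

Let $a,b\ge1$ and $\C=\C(a,b,a,0)$. This class is defined by $\pd^a\Box^bp\to\Box^ap$, and for $a=b=1$ it is the class of Euclidean frames. Write $S=R^b$. A point $w$ is bad if $ySz$ fails for some $y,z\in R^a(w)$.

\begin{theorem}\label{thm:euc}
Every test for $\C$ has at least $2a+b$ modal operators. The least number of diamonds in a test is $2a$ if $a=1$ or $b>a$. Otherwise it is $a+\lceil2\sqrt m\,\rceil$, where $m=\min(b,a-1)$.
\end{theorem}

Recall that the negated axiom is a test with $2a$ diamonds. The first statement and the case $a=1$ follow from Lemma~\ref{lem:two}, and the case $b>a$ from Lemmas~\ref{lem:gen}(1) and~\ref{lem:long}. Propositions~\ref{prop:upper} and~\ref{prop:lower} cover the rest. In the lower bounds, $\psi$ is an arbitrary test for $\C$.

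\subsection{Two bounds obtained from forks}

\begin{lemma}\label{lem:two}
We have $\#_0\pd\ge2$, and $\psi$ has at least $2a+b$ modal operators.
\end{lemma}

\begin{proof}
Take a $(0;a,a)$-fork with loops at $y_a$ and $z_a$. It is critical, and deleting either edge at the root gives a frame in $\C$. So $\#_0\pd\ge2$ by (R1).

Suppose that there is only one modal operator at some level $k$ with $1\le k<a$. By Lemma~\ref{lem:gen}(1) it is a diamond. If it is false at $y_k$ or at $z_k$, delete the edge leaving that point. Otherwise make $y_{k+1}$ the only successor of $z_k$. By Lemma~\ref{lem:rewire}, $\psi$ stays true. But each $R^a(w)$ is now contained in $\{y_a\}$ or in $\{z_a\}$, so the frame is in $\C$, a contradiction.

Hence each level below $a$ has two modal operators. By Lemma~\ref{lem:gen}(2), each of the next $b$ levels has one.
\end{proof}

\begin{lemma}\label{lem:long}
If $b>a$, then $\#_k\pd\ge2$ for all $k<a$.
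\end{lemma}

\begin{proof}
Let $T$ consist of two paths $u_1\to\dots\to u_b$ and $v_1\to\dots\to v_b$. In addition, every point of $T$ except $v_b$ sees $u_1$, and every point of $T$ except $u_b$ sees $v_1$. As $b\ge2$, the points $u_1,v_1$ are reflexive and see each other. It follows that the only pairs from $T$ not in $S$ are $(u_b,v_b)$ and $(v_b,u_b)$.

Attach a $(k;a,a)$-fork with ends $y_a=u_b$ and $z_a=v_b$. Every $R^a(w)$ is contained in $T$, so $w$ is bad if and only if $u_b,v_b\in R^a(w)$. Inside $T$, a path of length $i<b$ that ends at $u_b$ starts at $u_{b-i}$, and likewise for $v_b$. So no point of $T$ is bad. For $0<i<a$, a path of length $a$ from $y_i$ or $z_i$ ends with $i$ steps that start at $u_b$ or $v_b$, so it ends at neither of them.

Thus the frame is critical. Deleting either edge at $y_k$ gives a frame in $\C$, and (R1) applies.
\end{proof}

\subsection{Sharing diamonds}

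From now on, $a\ge2$, $1\le b\le a$ and $m=\min(b,a-1)$. The saving comes from the fact that a single diamond can extend two paths at once, provided that no edge crosses from one to the other. A second diamond is needed only where the paths part. We name subformulas by fresh variables, in the manner of Tseitin \cite{Tse}.

\begin{proposition}\label{prop:upper}
There is a test for $\C$ with at most $a+\lceil2\sqrt m\,\rceil$ diamonds.
\end{proposition}

\begin{proof}
Let $N=\lceil2\sqrt m\,\rceil$ and $s=\lfloor N/2\rfloor$. Since $s(N-s)=\lfloor N^2/4\rfloor\ge m$, we have $s+\lceil m/s\rceil\le N$. Put $q=a+s-1$ and
\[
F=\{0\}\cup\{a-m+s-1+is:0\le i<\lceil m/s\rceil\}.
\]
Call $(k,j)$ \emph{admissible} if $k\in F$, $1\le j\le a$ and $a\le k+j\le q$. The pair $(0,a)$ is admissible. For each $j$ with $1\le j\le m$, the set $F$ meets the interval $[a-j,a-j+s-1]$, so some $(k,j)$ is admissible.

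\stage{The formula} Using variables $f_i,g_i,f_i',g_i'$, let
\[
\sigma=\bigwedge_{i<q}\Box^i(g_i\to\pd f_i)\wedge\bigwedge_{i\in F}\Box^i(g'_i\to\pd f'_i).
\]
Abbreviate $g_i\wedge\Box(f_i\to\theta)$ by $\langle i\rangle\theta$, and $g'_i\wedge\Box(f'_i\to\theta)$ by $\langle i\rangle'\theta$. For admissible $(k,j)$, let $\tau_{k,j}$ be
\[
\langle0\rangle\cdots\langle k-1\rangle\Big(\langle k\rangle\langle k+1\rangle\cdots\langle k+j-1\rangle\Box^bp\ \wedge\ \langle k\rangle'\langle k+1\rangle\cdots\langle k+j-1\rangle\overline p\Big).
\]
Our test is $\sigma\wedge\bigvee_{(k,j)}\tau_{k,j}$. Only $\sigma$ contains diamonds, and it has $q+|F|\le a+N$ of them.

\stage{Satisfiability implies a bad point} The formula $\sigma\wedge\tau_{k,j}$ implies $\pd^k(\pd^j\Box^bp\wedge\pd^j\overline p)$. Since $j\le a\le k+j$, the point at position $k+j-a$ on the initial path of length $k$ is bad.

\stage{A bad point implies satisfiability} Consider two paths $y_0,\dots,y_{k+j}$ and $z_0,\dots,z_{k+j}$ with $y_i=z_i$ for $i\le k$, such that $y_{k+j}Sz_{k+j}$ fails. Call them a \emph{$(k,j)$-witness} if for $k<i<k+j$ the only point of $\{y_{i+1},z_{i+1}\}$ seen by $y_i$ is $y_{i+1}$, and the only one seen by $z_i$ is $z_{i+1}$.

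Given a witness with $(k,j)$ admissible, interpret the variables as follows:
\begin{itemize}
\item $g_i$ is $\{y_i,z_i\}$ for $i<k+j$, and $g'_k$ is $\{y_k\}$;
\item $f_i$ is $\{y_{i+1},z_{i+1}\}$ for $i<k+j$ with $i\ne k$;
\item $f_k$ is $\{y_{k+1}\}$, and $f'_k$ is $\{z_{k+1}\}$;
\item $p$ is $S(y_{k+j})$, and all other variables are empty.
\end{itemize}
Then $\sigma\wedge\tau_{k,j}$ is true at $y_0$. So it suffices to find an admissible witness in each frame outside $\C$. Let $H$ be the set of endpoints of paths of length $a$. It is closed under successors.

\emph{Case 1: $ySy$ fails for some $y\in H$.} Two copies of a path of length $a$ to $y$ form a $(0,a)$-witness.

In the other two cases $S$ is reflexive on $H$. So every point of $H$ lies on a cycle, and is the endpoint of paths of every length.

\emph{Case 2: $ySz$ fails for some $w\in H$, $j\le b$ and $y,z\in R^j(w)$.} Take $j$ least, so that $j\ge1$, and fix paths of length $j$ from $w$ to $y$ and to $z$. No interior point of either path sees the next point of the other, since that would give a smaller $j$. Either $j\le m$ or $j=a$, so some $(k,j)$ is admissible. Prefixing a path of length $k$ to $w$ gives a $(k,j)$-witness.

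\emph{Case 3: otherwise.} Then $S$ is reflexive and Euclidean on $H$, so it is an equivalence relation there. Also, the successors of any point of $H$ are pairwise equivalent. We claim that if $y,z\in H$, $yRy'$ and $zRz'$, then
\begin{equation}\label{eq:resp}
ySz\iff y'Sz'.
\end{equation}
If $ySz$ then $yR^{b+1}z'$, so some successor of $y$ is equivalent to $z'$, and hence so is $y'$. If $y'Sz'$, then applying this implication $b-1$ times yields equivalent points in $S(y)$ and $S(z)$, so $ySz$.

Take the least $j$ such that, for some point $w$ of the frame, $R^j(w)$ contains two inequivalent points of $H$. As there is a bad point, $1\le j\le a$. By minimality, paths of length $j$ from $w$ to these two points form a $(0,j)$-witness. Extend both paths arbitrarily to length $a$. By \eqref{eq:resp}, corresponding points remain inequivalent. No crossing edge appears, because successors of a point of $H$ are equivalent. We obtain a $(0,a)$-witness.
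\end{proof}

\subsection{The matching lower bound}

\begin{proposition}\label{prop:lower}
Every test $\psi$ for $\C$ has at least $a+2\sqrt m$ diamonds.
\end{proposition}

Let $\nu_k$ be the number of diamonds of $\psi$ whose level is at least $a$ and congruent to $k$ modulo $b$. By Lemmas~\ref{lem:gen}(1) and~\ref{lem:two}, there are at least $a+1$ diamonds below level $a$. If all $\nu_k$ are positive, the total is at least $a+1+b\ge a+2\sqrt m$.

So assume otherwise, and let $q\ge a$ be least with $\nu_q=0$. The set $I=\{q-b+1,\dots,q\}$ contains $a$ and has one member in each residue class. For $1\le k<q$, let $\mu_k$ be the sum of $\#_k\pd$ (included only if $k<a$) and $\nu_k$ (included only if $k\in I$). Each $\mu_k$ is positive, and $\psi$ has at least $2+\sum_k\mu_k$ diamonds.

\begin{lemma}\label{lem:hit}
For each $j$ with $1\le j\le m$, there is an $e$ with $a\le e\le q$ and $\mu_{e-j}\ge2$.
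\end{lemma}

\begin{proof}
Suppose that $\mu_{e-j}=1$ for all such $e$. Put $r=b-j+1$.

\stage{The frame} Let $\B$ consist of a point $\omega$ and two paths $u_1\to\dots\to u_b$ and $v_1\to\dots\to v_b$. Every point sees $\omega$ and $u_1$, and every point except $u_b$ sees $v_1$. If $r>1$, there is also an edge $v_{r-1}\to u_r$. The following properties hold.
\begin{itemize}
\item[(P1)] Every predecessor of $v_r$ sees $u_r$.
\item[(P2)] For $i\ge2$, the only predecessor of $v_i$ is $v_{i-1}$. For $i>r$, the only predecessor of $u_i$ is $u_{i-1}$.
\end{itemize}
Since $u_b$ does not see $v_1$, the relation $u_bSv_b$ fails. Since $b\le a$, we have $u_b,v_b\in R^a(\omega)$. So $\B\notin\C$. Fix a valuation and a point $x$ at which $\psi$ is true.

\stage{The Hydra's reply} She starts with \emph{initial layers} numbered $0,\dots,a-1$ and \emph{cyclic layers} numbered by $I$. Each layer is a copy of the points of $\B$, with their valuation. The initial layers follow one another in order, and the last of them is followed by cyclic layer $a$. The cyclic layers follow one another in order, and layer $q$ is followed by cyclic layer $q-b+1$. A copy of $w$ sees the copy of $w'$ in the following layer exactly when $wRw'$.

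To initial layer $k$ we assign the diamonds of level $k$, and to cyclic layer $k$ those counted by $\nu_k$. Thus for $1\le k<q$, the layers numbered $k$ are assigned $\mu_k$ diamonds altogether. Layer $q$ is assigned none.

For each $e\in I$, she now deletes some points.
\begin{itemize}
\item If $e<a$, she deletes $v_{b-i}$ from cyclic layer $e-i$, for all $i\ge0$ with $e-i\in I$. Note that here $b-i\ge2$.
\item If $e\ge a$, let $\pd\theta$ be the unique diamond assigned to the layers numbered $e-j$. If $\theta$ is true at $u_r$, she deletes $v_{b-i}$ from every layer numbered $e-i$, for $0\le i<j$. Otherwise she deletes $u_{b-i}$ from these layers instead.
\end{itemize}
Call the resulting model $\A$. A deletion of $u_{b-i}$ or $v_{b-i}$ from a layer numbered $k$ can only be due to $e=k+i$. Nothing is deleted from layer $0$, because $j<a$.

\stage{$\A$ satisfies $\psi$} Let $Z_k$ relate each $w$ to its copy, if it survives, in the layer that lies $k$ steps after layer $0$. Conditions 1 and 3 of Lemma~\ref{lem:sim} are clear. For condition 2, let $w$ survive in a layer $\Lambda$ numbered $k$, and let a diamond $\pd\theta$ assigned to $\Lambda$ be true at $w$ in $\B$. Then $k\ne q$, so the next layer $\Lambda'$ is numbered $k+1$. Take a successor $w'$ of $w$ satisfying $\theta$. If it survives in $\Lambda'$ we are done, so suppose that it was deleted on account of $e$.

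If $e<a$, then $\Lambda'$ is cyclic and $k+1<a$, so $\Lambda$ is cyclic too. By (P2), $w$ is the point preceding $w'$ on the $v$-path, and it was deleted from $\Lambda$. This is impossible. If $e\ge a$ and $w'$ has index greater than $r$, then (P2) shows in the same way that $w$ was deleted from $\Lambda$.

Hence $e\ge a$, $w'\in\{u_r,v_r\}$ and $k=e-j$, so $\pd\theta$ is the diamond that decided this deletion. The point $u_r$ is deleted only if it falsifies $\theta$. So $w'=v_r$, and $u_r$ satisfies $\theta$ and survives in $\Lambda'$. By (P1), $w$ sees $u_r$. This verifies condition~2.

\stage{The frame of $\A$ is in $\C$} Each set $R^a(w)$ of $\A$ lies within one cyclic layer. So it suffices to join any two points $y,z$ of a cyclic layer by a path of length $b$. The deletions have three properties:
\begin{itemize}
\item no copy of $\omega$ is deleted;
\item every cyclic layer loses $u_b$ or $v_b$;
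\item if $u_{i-1}$ is deleted from a cyclic layer, where $2\le i\le b$, then $u_i$ is deleted from the next one, and likewise for $v_{i-1}$ and $v_i$.
\end{itemize}
If $z$ is a copy of $\omega$, we go through copies of $\omega$. If $z$ is a copy of $u_i$ or $v_i$, the third property shows that the copy of $u_1\to\dots\to u_i$ or $v_1\to\dots\to v_i$ ending at $z$ survives in the cyclic layers. We take $b-i$ steps through copies of $\omega$ and then enter this path. This can fail only if $y$ is a copy of $u_b$ and $z$ is a copy of $v_b$, which the second property excludes.

So $\psi$ is satisfiable on a frame in $\C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $s=q-a+1$. A given $k$ has the form $e-j$ with $a\le e\le q$ for at most $s$ values of $j$. By Lemma~\ref{lem:hit}, at least $m/s$ of the numbers $\mu_k$ exceed $1$. Hence the number of diamonds is at least
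\[
2+(q-1)+\frac ms=a+s+\frac ms\ge a+2\sqrt m .\qedhere
\]
\end{proof}

This completes the proofs of Theorems~\ref{thm:euc} and~\ref{thm:LS}.

\begin{remark}
In case~3 of Corollary~\ref{cor:LS}, the class has no absolutely minimal definition at all. Such a definition would have $b+d$ diamonds and fewer than $2a$ boxes, contrary to Lemma~\ref{lem:two}. The smallest example is the class defined by $\pd^3\Box p\to\Box^3p$.
\end{remark}

\section{Conclusion}\label{sec:concl}

The question of \cite{BFHI} on Lemmon--Scott axioms has a positive answer for length, apart from the trivial exceptions. For absolute minimality the answer is negative precisely in the cases listed in Corollary~\ref{cor:LS}. For non-colourability, the linear lower bound and the $O(n\log n)$ upper bound of \cite{BFHI} both have the right order of growth: the first when variables are unrestricted, the second when there are $O(\log n)$ of them.

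Theorem~\ref{thm:trade} holds whether graphs are taken to be directed or undirected. The exact value in Theorem~\ref{thm:5n} concerns definability among all Kripke frames, and its proof uses edges that are not symmetric.

\begin{question}
Is the least length still exactly $5n$ if the formula only has to be correct on undirected graphs?
\end{question}

The other question of \cite{BFHI}, on how much more complex Sahlqvist definitions must be than unrestricted ones, is not addressed here. Iliev \cite{Iliev} has shown that they can require more variables.

\end{document}
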